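# Sound emission and the $T^{3/2}$ spreading law in disordered soft architected structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a one-dimensional lattice of hinged crosses with random masses, whose sites both translate and rotate. Simulations by Ngapasare *et al.* showed that a weak rotational excitation spreads through the coupling of the two degrees of freedom, but they found no definite spreading exponent. We prove a spreading law, valid for almost every moment of inertia and almost every disorder realization. A single-site rotation of small energy $E$ stays localized for times up to any power of $1/E$. It shortens the lattice by a computable amount $G$ of order $E$, and the resulting stress escapes as sound. For $E^{-2/3}\ll T\ll E^{-4}$ the second moment of the energy is $m_2(T)=(1+o(1))\,G^2\mu(T)/2E$, where $\mu(T)=T^{3/2+o(1)}$ is the second moment of the harmonic chain with one stretched bond. Growth at least this fast continues on all longer power-law time scales.

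## 1 Introduction

Disorder localizes the normal modes of one-dimensional lattices [1]. The effect of nonlinearity on this localization is usually probed through the second moment $m_2$ of an initially compact wave-packet. In pinned lattices, such as the Klein–Gordon (KG) chain, simulations show slow chaotic spreading [2]. In lattices with an acoustic branch, such as the Fermi–Pasta–Ulam–Tsingou (FPUT) chain, long waves carry energy away even in the linear limit. There $m_2$ is predicted to grow as $T^{3/2}$ after a momentum excitation and as $T^{1/2}$ after a displacement excitation [3,4].

The flexible structure of Deng *et al.* [5] has two degrees of freedom (DoFs) per site, one of each type. Ngapasare *et al.* [6] simulated it with random masses. For weak rotational excitations they found a localized core and faint tails moving at the speed of sound. They attributed the tails to the nonlinear coupling of the DoFs, and observed that the exponent $\beta$ in $m_2\propto T^\beta$ did not settle to a value.

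The closest rigorous results on nonlinear disordered lattices are upper bounds on transport in systems without an acoustic branch. They reach super-polynomial times for weak hopping [7,8]. At fixed hopping they reach a finite power of the inverse nonlinearity for the Schrödinger lattice [9], and every power for the KG chain in equilibrium [10]. These results do not apply here, because the acoustic frequencies accumulate at zero and their localization length diverges. That divergence has been analyzed rigorously for the harmonic chain [11,12].

Here we determine the exponent, amplitude and onset time of the weakly nonlinear spreading reported in Ref. [6]. Localized vibrations are known to produce a static strain in lattices with an acoustic branch [13]. We show that the sudden appearance of this strain controls $m_2$, and we bound the nonlinear corrections far beyond the nonlinear time $1/E$.

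Section 2 presents the model, the result and the linear estimates. Section 3 treats the nonlinear dynamics, and Section 4 gives our conclusions.

## 2 The Hamiltonian model and its equations of motion

The Hamiltonian of Ref. [6] is $H=\sum_{n\in\mathbb Z}H_n$, with

$$H_n=\frac{M_n\dot U_n^2}{2}+\frac{\Gamma M_n\dot\theta_n^2}{2}+\frac{\sigma_n^2}{2}+\frac{K^{(s)}}{8}(\sin\theta_{n+1}-\sin\theta_n)^2+\frac{K^{(\theta)}}{8}\big[(\theta_{n+1}+\theta_n)^2+2\theta_n^2\big].$$

The stress $\sigma_n$ and the contraction $g_n$ of bond $n$ are

$$\sigma_n=U_{n+1}-U_n+g_n,\qquad g_n=1-\tfrac12(\cos\theta_n+\cos\theta_{n+1})\ge0 .$$

The masses are independent and uniform on $[1-W/2,1+W/2]$, with $0<W<2$. As in the experiment, $K^{(s)}>K^{(\theta)}>0$.

Put $v_n=\dot U_n$ and $Y=(\sigma,\sqrt M v)$, and identify $g$ with $(g,0)$. The equations of motion are

$$\dot Y=\mathcal AY+\dot g,\qquad \Gamma M_n\ddot\theta_n=-\kappa\,[(-\Delta+\gamma)\theta]_n-V_n\theta_n+F_n. \tag{1}$$

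Here $\mathcal AY=\big(v_{n+1}-v_n,\ (\sigma_n-\sigma_{n-1})/\sqrt{M_n}\big)$ is bounded and skew-adjoint, and

$$\kappa=\frac{K^{(s)}-K^{(\theta)}}{4},\qquad \gamma=\frac{3K^{(\theta)}}{2\kappa},\qquad V_n=\frac{\sigma_n+\sigma_{n-1}}2 .$$

The force $F_n$ is at least cubic in $\theta_{n-1},\theta_n,\theta_{n+1}$.

Initially $U=\dot U=0$, and only $\theta_0$ and $\dot\theta_0$ may be nonzero. This covers both rotational excitations of Ref. [6]. Let $E$ be the energy and $\varepsilon=\sqrt E$. Energy conservation bounds the $\ell^2$ norms of $Y,\theta,\dot\theta$ by $C\varepsilon$. Since $Y(0)=g(0)$,

$$Y(T)=g(T)+\int_0^T\mathcal Ae^{(T-t)\mathcal A}g(t)\,dt. \tag{2}$$

The second moment is $m_2=\sum_n(n-\bar n)^2H_n/E$, with $\bar n=\sum_n nH_n/E$. We express it through two quantities of the linear problem.

- Let $e_m$ be a unit stress on bond $m$, and let $X$ be multiplication by $|n|$. Put $\mu(T)=\|Xe^{T\mathcal A}e_0\|^2$.
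- Let $\Theta$ solve the linearized rotational equation with the given initial data. Let $G$ be the average of $\frac12\sum_n\Theta_n^2$ over $0\le t\le E^{-1/2}$. We will see that $cE\le G\le CE$.

**Theorem.** *For Lebesgue-almost every $\Gamma>0$ and almost every sequence of masses, $\mu(T)=T^{3/2+o(1)}$ as $T\to\infty$, and the following holds. For each integer $D\ge4$ and each $0<\alpha\le\frac12$ there is $E_0>0$ such that every excitation as above with $0<E<E_0$ has these properties.*

*(a) For $1\le T\le E^{-D}$, the energy outside $|n|\le\log^3(1/E)$ is at most $E^{2-\alpha}$, and*
$$m_2(T)\le E^{-\alpha}\big(1+ET^{3/2}+E^3T^2\big).$$

*(b) For $E^{-2/3-\alpha}\le T\le E^{-4+\alpha}$,*
$$m_2(T)=\frac{G^2}{2E}\,\mu(T)\,\big(1+O(E^{\alpha/8})\big).$$

*(c) For $E^{-2/3-\alpha}\le T\le E^{-D}$,*
$$\max_{t\le T}m_2(t)\ge E^{1+\alpha}\,T^{3/2}.$$

### 2.1 Scales and conventions

Fix $D$, a compact range of $\Gamma$, and a small number $\delta$ with $1/\delta$ an integer. Let $L$ be the power of $2$ with $\varepsilon^{-\delta}\le L<2\varepsilon^{-\delta}$, and put

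$$T_*=E^{-D},\qquad N=L^{(2D+2)/\delta},\qquad \ell=\log^2N .$$

We write $f\prec h$, or $f=O_\prec(h)$, if $|f|\le L^Ch$ for small $E$, **with an exponent $C$ independent of $\delta$**. Such losses become arbitrarily small powers of $1/E$ when $\delta$ is chosen small. Constants outside exponents may depend on $\delta$. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$.

The equations couple only nearest neighbors and are Lipschitz at bounded energy. Hence a disturbance at distance $x$ has an effect at most $Ce^{Ct-cx}$ after time $t$. We call this the *finite-speed bound*. For $t\le T_*$ it lets us replace the lattice, with negligible error, by the chain $|n|\le N$ with free ends for $U$ and fixed ends for $\theta$. We do so from now on.

Lemmas 1, 2 and 4 below fail on sets of $(\Gamma,M)$ of measure $O(1/L)$. Since $L$ is dyadic, the Borel–Cantelli lemma and Fubini's theorem give their conclusions for all small $E$, for almost every $\Gamma$ and almost every $M$. Only countably many choices of $D$, $\delta$ and the range of $\Gamma$ are needed.

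### 2.2 Disordered linear system

We use two families of modes, both normalized in the $M$-weighted norm.

- The acoustic modes solve $-\Delta\psi_j=\nu_j^2M\psi_j$ on $|n|\le N$. The zero mode is never excited, and the others have $\nu_j\ge c/N$. Their strains $\chi_j(n)=(\psi_j(n+1)-\psi_j(n))/\nu_j$ form an orthonormal basis on the bonds.
- The rotational modes solve $(-\Delta+\gamma)\phi_k=\lambda_kM\phi_k$ in the *box* $|n|\le L$, with fixed ends. The $\lambda_k$ lie in a fixed compact subset of $(0,\infty)$, and the frequencies are $\omega_k=\sqrt{\kappa\lambda_k/\Gamma}$.

The first lemma is a localization estimate of known type [11,12]. We prove it with the methods of Refs. [14,15].

**Lemma 1.** *With probability $1-O(1/N)$, each of these modes $\psi$, with eigenvalue $\lambda>0$, has a center $x$ such that $|\psi(y)|\le N^Ce^{-c\lambda|y-x|}$ for all $y$.*

*Proof.* Let $B_n$ be the transfer matrices. We first show that, for some $s\in(0,1]$ and all unit vectors $u$,

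$$\mathbb E\|B_n\cdots B_1u\|^{-s}\le C\lambda^{-1}e^{-c\lambda n}. \tag{3}$$

By Furstenberg's theorem, $n^{-1}\mathbb E\log\|B_n\cdots B_1u\|$ converges to a positive limit, uniformly in $u$ [16]. So for some $n_0$ the expectation is at least $1$ for all $u$, locally uniformly in $\lambda>0$. For small $s$ it follows that $\mathbb E\|B_{n_0}\cdots B_1u\|^{-s}\le1-s/2$. Iteration gives (3) on compact subsets of $(0,\infty)$.

For acoustic modes with small $\lambda=2-2\cos k$, use the coordinates

$$\big(\psi(n)\cos k-\psi(n-1),\ \psi(n)\sin k\big)=\varrho\,(\cos\varphi,\sin\varphi).$$

One step is a shear by $w=-\lambda(M_n-1)/\sin k=O(k)$, followed by a rotation by $k$. Thus

$$(\varrho'/\varrho)^2=1+w\sin2\varphi+w^2\sin^2\varphi,\qquad \varphi'=\varphi+k-w\sin^2\varphi+O(k^2).$$

With $\varsigma=\operatorname{Var}M_n$, this gives

$$\mathbb E(\varrho/\varrho')=1-\varsigma k^2q(\varphi)+O(k^3),\qquad q=\tfrac12\sin^2\varphi-\tfrac38\sin^22\varphi .$$

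The mean of $q$ is $1/16$. Choose a periodic $h$ with $h'=\varsigma(q-1/16)$. Then the conditional expectation of $\varrho^{-1}(1+kh(\varphi))$ is multiplied at each step by $1-\varsigma k^2/16+O(k^3)$. The change of coordinates has condition number $O(1/k)$, so (3) follows.

Now fix $x<y$; the case $y<x$ is symmetric. Put

$$\Phi=\left(\frac{e^{c'\lambda(y-x)}\,|\psi(y)|}{\|(\psi(x),\psi(x+1))\|}\right)^{s}.$$

This depends only on $\lambda$ and the masses to the right of $x$. At fixed $\lambda$, the direction of $(\psi(y),\psi(y+1))$ is independent of the transfer matrices from $y$ to $x$. Hence (3) gives $\mathbb E\Phi\le C/\lambda$ for small $c'$.

Along an eigenvalue branch, $\partial\lambda/\partial M_x=-\lambda\psi(x)^2$. Given the other masses, each $\lambda$ arises with $\psi(x)\ne0$ for at most one value of $M_x$. Changing variables from $M_x$ to $\lambda$ therefore gives

$$\mathbb E\sum_\psi\psi(x)^2\Phi\le C\int_{c/N^2}^{C}\lambda^{-2}d\lambda\le CN^2 .$$

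By Markov's inequality, $\psi(x)^2\Phi\le N^5$ for all $\psi,x,y$ with probability $1-O(1/N)$. Take $x$ to be a maximum point of $|\psi|$. ∎

Thus an acoustic mode is negligible beyond distance $\ell/\nu_j^2$ from its center. A rotational mode is negligible beyond distance $\ell$ from its center, which we call $x_k$.

#### 2.2.1 Translational degrees of freedom

Over distances shorter than the localization length, sound propagates almost freely. Let $R_{nm}(z)=\langle e_n,(z-\mathcal A)^{-1}e_m\rangle$.

**Lemma 2.** *With probability $1-O(1/L)$,*

$$R_{nm}(z)=\tfrac12e^{-z|n-m|}+O(L^{-1/8}) \tag{4}$$

*whenever $z=1/\tau+i\xi$, $L^2\le\tau\le N/L$, $|\xi|\le1/(L\sqrt\tau)$, $|m|\le L$ and $|n-m|\le2\tau$.*

*Proof.* To the right of the source, $\sigma_n-\sigma_{n-1}=zM_nv_n$ and $v_{n+1}-v_n=z\sigma_n$. The matrix taking $(\sigma_{n-1},v_n)$ to $(\sigma_n,v_{n+1})$ is

$$B_n=e^{zJ}\big(I+z(M_n-1)J'+O(|z|^2)\big),\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad J'=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

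Consider $Q_k=e^{-kzJ}B_{m+k}\cdots B_{m+1}$ for $k\le k_1=\lfloor\tau\log L/16\rfloor$. Here $e^{2k/\tau}\le L^{1/8}$ and $|z|\le2/(L\sqrt\tau)$. Until $\|Q_k-I\|$ exceeds $1$, the process $Q_k-I$ is a martingale with increments $O(L^{-7/8}\tau^{-1/2})$, plus a total drift $O(L^{-15/8}\log L)$.

Azuma's inequality gives $\max_k\|Q_k-I\|\le L^{-1/2}$, except with probability $Ce^{-\sqrt L}$. A union bound over $m$ and over a net of mesh $N^{-3}$ in $z$ makes this uniform, up to a factor $2$.

The quantity $\operatorname{Re}(\bar\sigma_{n-1}v_n)$ increases by $(|\sigma_n|^2+M_n|v_n|^2)/\tau$ at each step and vanishes beyond the free end. It is therefore nonpositive, that is,

$$|\sigma_{n-1}+v_n|\le|\sigma_{n-1}-v_n| .$$

Under $e^{kzJ}$ these two combinations are multiplied by $e^{kz}$ and $e^{-kz}$, respectively. Applying the inequality after $k_1$ steps gives $v_{m+1}=-\sigma_m(1+O(L^{-1/8}))$.

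The same argument on the left gives $v_m=\sigma_m(1+O(L^{-1/8}))$. The source equation $z\sigma_m-v_{m+1}+v_m=1$ now yields $\sigma_m=\frac12+O(L^{-1/8})$. Propagating this value with $e^{kzJ}Q_k$ proves (4). ∎

Let $\nu_*=L^{-C_*}$, where $C_*\ge2$ is independent of $\delta$ and is fixed in Section 3.2. For $1\le T\le T_*$, let $\nu$ range over the numbers $2^{-i}\nu_*\ge T^{-1/2}$, $i\geq0$. Let $\Pi_\nu$ be the spectral projector of $\mathcal A$ onto frequencies of modulus in $(\nu/2,\nu]$. For the smallest $\nu$ we use $[0,\nu]$ instead.

**Lemma 3.** *(i) For $|m|\le L$ and bounded $h$,*

$$\|\Pi_\nu e_m\|\prec\nu^{1/2},\qquad \Big\|\int_0^Te^{-t\mathcal A}\Pi_\nu e_m\,h(t)\,dt\Big\|\prec\nu T\sup|h| . \tag{5}$$

*(ii) Let $Z=e^{T\mathcal A}u+\int_0^T\mathcal Ae^{(T-t)\mathcal A}u'(t)\,dt$, where $u,u'$ are bounded stresses supported in $|n|\le L/2$. Up to a negligible term,*

$$\|XZ\|\prec\|Z\|+\sum_\nu\nu^{-2}\|\Pi_\nu Z\| . \tag{6}$$

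*(iii) We have $\mu(T)\prec T^{3/2}$. If $T\ge L^5$, then also $\mu(T)\ge cT^{3/2}/L$.*

*Proof.* (i) Take $\tau=(L\nu)^{-2}$ in Lemma 2, so that $\operatorname{Re}R_{mm}\le1$ for $|\xi|\le\nu$. The spectral measure $\pi_m$ of $e_m$ then gives mass at most $2/\tau$ to each interval of length $2/\tau$ centered in $[-\nu,\nu]$. This proves the first bound.

If $h$ is supported in an interval of length $\tau$, then $\hat h$ is unchanged by convolution with a kernel bounded by $C\tau(1+\tau|\xi|)^{-2}$. Cauchy–Schwarz and Plancherel give $\int_{-\nu}^\nu|\hat h|^2d\pi_m\le C\int|h|^2$. Cutting $[0,T]$ into at most $2T/\tau$ such intervals bounds the second norm by $CT\tau^{-1/2}\sup|h|$.

(ii) By the finite-speed bound we may replace $X$ by $\min(|n|,2LT)$. This handles the smallest $\nu$, and also the case where there is no admissible $\nu$. By Lemma 1, modes of frequency above $\nu/2$ that are appreciably excited are negligible beyond $|n|=L+8\ell/\nu^2\prec\nu^{-2}$. This handles the other bands and the frequencies above $\nu_*$.

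(iii) The upper bound follows from (5) and (6), since $\sum_\nu\nu^{-3/2}\le CT^{3/4}$.

For the lower bound put $\nu=1/(L\sqrt T)$. Take a Schwartz function $f$ with $\hat f$ supported in $[-1,1]$ and $f\ge1$ on $[-1,1]$. Fourier inversion and (4) with $\tau=T$ give, for $|n-T|\le1/\nu$,

$$\int_0^\infty\nu f(\nu(T-t))\,e^{-t/T}\langle e_n,e^{t\mathcal A}e_0\rangle\,dt=\frac\nu2e^{-n/T}f(\nu(T-n))+O(\nu L^{-1/8})\ge c\nu .$$

Times with $|t-T|>L/\nu$ contribute negligibly. By Minkowski's inequality, at some remaining time $e^{t\mathcal A}e_0$ has norm at least $c\sqrt\nu$ on these bonds. Since $L/\nu\le T/\sqrt L$, the finite-speed bound shows that $e^{T\mathcal A}e_0$ has norm at least $c\sqrt\nu$ on $n\ge T/2$. Hence $\mu(T)\ge cT^2\nu$. ∎

Taking $E=1/T$ and $\delta$ arbitrarily small proves $\mu(T)=T^{3/2+o(1)}$.

#### 2.2.2 Rotational degrees of freedom

Call an acoustic mode *relevant* if its center lies within $L+1+\ell/\nu_j^2$ of the origin. The other acoustic modes are negligible in the box. Since $\sum_j\chi_j(n)^2=1$, at most $C\eta^{-3}$ relevant modes have $\nu_j\ge\eta$, for any $\eta\le1/L$.

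**Lemma 4.** *For each $r$ there is $C_0$, independent of $\delta$, such that outside a set of $(\Gamma,M)$ of measure $O(1/L)$,*

$$\Big|\sum_km_k\omega_k\pm\nu_{j_1}\pm\dots\pm\nu_{j_p}\Big|\ge L^{-C_0} \tag{7}$$

*for all integer vectors $m$ with $0<\sum|m_k|\le r$, all $0\le p\le r$, and all relevant $j_1,\dots,j_p$.*

*Proof.* We first bound $f=\sum m_k\sqrt{\lambda_k}$ from below. As in Klopp's work on two eigenvalues [17], we do this through its gradient.

*Step 1: gaps.* Minami's estimate [18] concerns an Anderson operator on $n$ sites whose independent potentials have bounded density. It says that the probability of two eigenvalues in an interval $I$ is at most $C(n|I|)^2$. If two $\lambda_k$ lie within $2s$ of a number $\lambda$, then $-\Delta+\gamma-\lambda M$ has two eigenvalues in $[-Cs,Cs]$. A union bound over a grid of $\lambda$ shows that all gaps are at least $s=L^{-3}$, with probability $1-O(1/L)$.

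*Step 2: an algebraic fact.* Fix $p\le r$, signs $\iota_1,\dots,\iota_p$, and $n_1=(3p+1)p+3p$. Let $y=(\lambda_i,u_i(0),u_i(1))_{i\le p}$ range over the compact set where the $\lambda_i$ lie in the spectral interval and $\sum_i[u_i(0)^2+u_i(1)^2]=1$. Define

$$u_i(n+1)=(2+\gamma-\lambda_iM_n)u_i(n)-u_i(n-1),\qquad \Psi(M,y)=\sum_{n=0}^{n_1+1}\Big(\sum_i\iota_iu_i(n)^2\Big)^2 .$$

We claim that the $M\in\mathbb R^{n_1}$ for which $\Psi=0$ for some $y$ with distinct $\lambda_i$ form a semialgebraic set of dimension below $n_1$.

Otherwise, for some such $y$, the set $\{\Psi(\cdot,y)=0\}$ has dimension at least $n_1-3p$. A cylindrical decomposition [19] in the order $M_1,M_2,\dots$ then has a cell in this set with at most $3p$ constrained coordinates. That cell has $p$ consecutive free coordinates $M_n,\dots,M_{n+p-1}$.

Fix the earlier coordinates. The equations $\sum_i\iota_iu_i(n+j)^2=0$, $0\le j\le p$, hold on an open set of the free ones, and so are polynomial identities. The coefficient of $M_n^2\cdots M_{n+j-1}^2$ gives

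$$\sum_i\iota_i\lambda_i^{2j}u_i(n)^2=0,\qquad 0\le j<p .$$

By Vandermonde, all $u_i(n)$ vanish. Starting from $n+1$ shows in the same way that all $u_i(n+1)$ vanish. This contradicts the normalization and proves the claim.

The exceptional $M$ therefore lie in the zero set of a nonzero polynomial $Q$. Łojasiewicz's inequality [19] states that, for continuous semialgebraic functions on a compact semialgebraic set, $|h|^q\le C|\Psi|$ for some $q$ whenever $h$ vanishes on the zeros of $\Psi$. Thus, for masses in their allowed range,

$$\Big|Q(M)\prod_{i<j}(\lambda_i-\lambda_j)\Big|^q\le C\,\Psi(M,y). \tag{8}$$

*Step 3: small values of $f$.* We have

$$\frac{\partial f}{\partial M_n}=-\frac12\sum_km_k\sqrt{\lambda_k}\,\phi_k(n)^2 .$$

Take a window of $n_1+2$ sites in the box, starting at a maximum point of some $|\phi_k|$ with $m_k\ne0$. Apply (8) to the functions $(|m_k|\sqrt{\lambda_k})^{1/2}\phi_k$ with $m_k\neq0$, divided by their joint normalization, which is at least $cL^{-1/2}$.

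A nonzero polynomial satisfies $\mathbb P(|Q|\le t)\le Ct^c$, and there are $O(L)$ windows. With Step 1, we obtain $\max_n|\partial f/\partial M_n|\ge L^{-C_1}$ for all $m$, with probability $1-O(1/L)$.

Where the gaps exceed $s/2$, second-order perturbation theory gives $|\partial^2f/\partial M_n^2|\le C/s$. Cut the range of $M_n$ into intervals of length $csL^{-C_1}$. Suppose one of them contains a point with gaps at least $s$ and $|\partial f/\partial M_n|\ge L^{-C_1}$. Then the derivative has modulus at least $L^{-C_1}/2$ throughout that interval. So such points with $|f|\le t$ have total measure at most $CtL^{2C_1}/s$. Summing over $n$ and $m$ gives $|f|\ge L^{-C_2}$ for all $m$, with probability $1-O(1/L)$.

*Step 4: acoustic frequencies.* Put $\eta_0=1/L$ and $\eta_{i+1}=\eta_i^{q'}$, with $q'$ large. For any choice of at most $r$ acoustic frequencies, one of the intervals $[\eta_{i+1},\eta_i)$, $0\le i\le r$, contains none of them. Their signed sum is then within $r\eta_{i+1}$ of one of at most $C\eta_i^{-3r}$ numbers. Hence the $\eta_{r+1}$-neighborhood of the set of all signed sums has measure at most $CL^{3r-q'}$.

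This set does not depend on $\Gamma$, while $\sum m_k\omega_k=\sqrt{\kappa/\Gamma}\,f$. The values of $\Gamma$ for which some $\sum m_k\omega_k$ enters the neighborhood have measure at most $CL^{C_2+4r-q'}$. Choose $q'>C_2+4r+1$. ∎

Outside the box, the rotations will feel only a slowly varying stress. A higher-order WKB argument shows that such a stress cannot amplify them.

**Lemma 5.** *Let $\eta=L^{-1/3}$ and $t_1\le T_*$. Let $\Omega(t)$ be a real positive definite matrix on $[0,t_1]$, with $c\le\Omega^2\le C$ and $\|\partial_t^i\Omega^2\|\le C_i\eta^i$ for every $i$. A real solution of $\ddot\psi+\Omega^2\psi=f$ with zero initial data satisfies*

$$\|\psi\|+\|\dot\psi\|\le CT_*\sup\|f\|,$$

*with $C$ independent of the dimension.*

*Proof.* Choose $p$ with $\eta^pT_*\le1$. Set $\mathsf R_0=i\Omega$ and solve successively

$$\mathsf R_0\mathsf R_j+\mathsf R_j\mathsf R_0=-\dot{\mathsf R}_{j-1}-\sum_{0<l<j}\mathsf R_l\mathsf R_{j-l},\qquad 1\le j\le p .$$

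The equation $\Omega Z+Z\Omega=B$ has the solution $Z=\int_0^\infty e^{-s\Omega}Be^{-s\Omega}ds$. Therefore $\mathsf R_j$ is complex symmetric and $\partial_t^i\mathsf R_j=O(\eta^{i+j})$.

The sum $\mathsf R=\mathsf P+i\mathsf S$ of the $\mathsf R_j$ satisfies $\mathsf S\ge c$ and $\dot{\mathsf R}+\mathsf R^2+\Omega^2=O(\eta^p)$. The imaginary part of this relation is $\dot{\mathsf S}+\mathsf{PS}+\mathsf{SP}=O(\eta^p)$.

Put $\zeta=\dot\psi-\mathsf R\psi$. Its norm is equivalent to $\|\psi\|+\|\dot\psi\|$, and $\dot\zeta=-\mathsf R\zeta+f+O(\eta^p)\psi$. Consequently

$$\frac d{dt}\langle\zeta,\mathsf S^{-1}\zeta\rangle=-\langle\mathsf S^{-1}\zeta,(\dot{\mathsf S}+\mathsf{PS}+\mathsf{SP})\mathsf S^{-1}\zeta\rangle+O\big(\eta^p\|\zeta\|^2+\|f\|\|\zeta\|\big).$$

Gronwall's inequality completes the proof. ∎

## 3 Disordered nonlinear system

### 3.1 Confinement of the rotations

Set $\bar D=4D+8$ and $r=6\bar D+2D+3$. Introduce complex amplitudes by

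$$\theta_n=\sum_k\phi_k(n)\frac{a_k+\bar a_k}{\omega_k\sqrt{2\Gamma}}\quad(|n|\le L),\qquad U_{n+1}-U_n=\sum_j\chi_j(n)\frac{b_j+\bar b_j}{\sqrt2}.$$

Their imaginary parts are given by the velocities, normalized so that $I_k=|a_k|^2$ and $|b_j|^2$ are the linear mode energies. We have $\|a\|,\|b\|\le C\varepsilon$ and $\sqrt2\,\|b\|=\|Y\|+O(\varepsilon^2)$.

**Proposition.** *Let $\delta$ be small. There is an integer $x_0\le C\ell$ such that, for $t\le T_*$, the norm of $(\theta,\dot\theta)$ on $|n|\ge x_0$ is at most $2\varepsilon^{\bar D}$. Moreover,*

$$\|Y(t)\|\prec\varepsilon^2,\qquad |I_k(t)-I_k(0)|\prec\varepsilon^4 .$$

The proof uses a Birkhoff normal form that normalizes only some of the modes [20,21], and a spatial barrier in the spirit of Ref. [7]. No normal form for the acoustic modes is needed.

*Proof. Step 1: approximate integrals.* Set the rotations outside the box to zero in $H$. The quadratic part of the result is $H_2=\sum I_k+\sum|b_j|^2$. In the higher-order part, drop the terms of degree above $r$, the irrelevant acoustic modes, and the values $\phi_k(n)$ with $|n-x_k|>\ell$. Call the resulting polynomial $H_2+H'$.

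Put $w_j=\sum_{|n|\le L+1}|\chi_j(n)|$, so that $\sum_jw_j^2\le CL^2$. Call a polynomial of bounded degree *admissible* if each of its monomials has these properties:

- its acoustic factors are relevant;
- its coefficient is $O_\prec(\prod w_j)$, the product running over those factors;
- its rotational factors can be grouped in pairs whose centers are $O(\ell)$ apart.

The polynomial $H'$ is admissible, because $H$ is local and even in $\theta$. By Cauchy–Schwarz, each rotational factor contributes $O_\prec(\|a\|)$ to the value of an admissible polynomial, and each acoustic factor contributes $O_\prec(\|b\|)$.

Poisson brackets preserve admissibility. Contracting an acoustic index costs at most $C\sum w_j^2$. Contracting a rotational index costs $O(L)$, and joins the partners of the two contracted factors into a new pair.

The bracket with $H_2$ multiplies a monomial by $\pm i$ times a combination of the form in (7), where $m_k$ is the exponent of $a_k$ minus that of $\bar a_k$. By Lemma 4, formal Lie transformations with admissible generators remove, degree by degree up to $r$, all monomials with $m\ne0$. The remaining monomials commute with every $I_k$.

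Transform $I_k$ back and truncate at degree $r$. This gives an admissible polynomial $\mathcal J_k$ such that $\{\mathcal J_k,H_2+H'\}$ is admissible and has only terms of degree above $r$.

Follow the original pair $a_k\bar a_k$ through the brackets. Every monomial of $\mathcal J_k$ contains a *marked pair* whose centers lie within $\ell'$ of $x_k$, for some $\ell'=C\ell\ge2\ell$. Every monomial of $\mathcal J_k-I_k$ contains in addition an acoustic factor or a second pair. With $c_k=\max\{|a_l|:|x_l-x_k|\le\ell'\}$, it follows that

$$|\mathcal J_k-I_k|\prec c_k^2\,(\|b\|+\varepsilon^2).$$

*Step 2: the barrier.* Let $A(t)$ be the norm of $(\theta,\dot\theta)$ on $|n|>L/2$. Suppose $A\le\varepsilon^{\bar D}$ on $[0,t_1]$, with $t_1\le T_*$. Suprema below are over this interval.

The true equations for $(a,b)$ differ from those of $H_2+H'$ by three terms:

- a truncation error $O_\prec(\varepsilon^r)$;
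- a force $O(A^2)$ on $b$;
- a force $O(A)$ on the sites $\pm L$, whose effect on $a_l$ is negligible unless $|x_l|\ge L-\ell$.

If $|x_k|\le L-2\ell'$, the last two forces do not act on the marked pair. Hence $|\dot{\mathcal J}_k|\prec\varepsilon^r+Ac_k^2$. Since $T_*A\le\varepsilon^2$, integration gives

$$|I_k(t)-I_k(0)|\prec T_*\varepsilon^r+(\sup\|b\|+\varepsilon^2)\sup c_k^2 . \tag{9}$$

Let $\mathcal B_i$ be the supremum of $|a_k|$ over $2i\ell'\le|x_k|\le L-2i\ell'$. For $i\ge1$, these modes have negligible initial amplitude. For small $\delta$, (9) implies

$$\mathcal B_{i+1}^2\le\varepsilon^{r-2D-1}+\varepsilon^{1/2}\mathcal B_i^2,\qquad \mathcal B_0\le C\varepsilon .$$

After $2r$ steps, $\mathcal B_{2r}\le2\varepsilon^{3\bar D+1}$. With $x_0=\lceil4r\ell'+\ell\rceil$, the norm of $(\theta,\dot\theta)$ on $x_0\le|n|\le3L/4$ is therefore at most $\varepsilon^{3\bar D}$.

*Step 3: the exterior.* Split $g=g^{\rm in}+g^{\rm out}$, where $g^{\rm in}$ is the restriction to $|n|\le x_0$. Split $Y$ and $V$ correspondingly by (2). Then

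$$\|Y^{\rm out}\|\le CT_*\varepsilon^{2\bar D},\qquad \|Y^{\rm in}\|\le C\varepsilon . \tag{10}$$

On $|n|\ge L/2-1$ we have $\partial_t^iY^{\rm in}=\mathcal A^iY^{\rm in}$ for each fixed $i$. Modes with $\nu_j>\eta=L^{-1/3}$ have width at most $\ell L^{2/3}\ll L$. They are therefore negligible either on the source or in this region. The other modes contribute at most $C\eta^i\varepsilon$. Thus $|\partial_t^iV_n^{\rm in}|\le C_i\eta^i$ for $|n|>L/2$.

Apply Lemma 5 on $|n|>L/2$, with fixed ends, to $\psi=\sqrt{\Gamma M}\,\theta$ and

$$\Omega^2=(\Gamma M)^{-1/2}\big[\kappa(-\Delta+\gamma)+V^{\rm in}\big](\Gamma M)^{-1/2}.$$

The forcing comes from $\theta_{\pm L/2}$, from $F$ and from $V^{\rm out}\theta$. By Step 2 and (10), it is at most $CT_*\varepsilon^{3\bar D}$. Hence

$$A\le CT_*^2\varepsilon^{3\bar D}<\tfrac12\varepsilon^{\bar D}.$$

Since $A$ is continuous and $A(0)=0$, the hypothesis of Step 2 holds up to $T_*$.

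*Step 4: the acoustic energy.* We have $E=\sum I_k+\frac12\|Y\|^2+O(\varepsilon^4)$ and $\|Y(0)\|=O(\varepsilon^2)$. Modes with $|x_k|>L-2\ell'$ have amplitude $O(\varepsilon^{\bar D})$. Summing (9) over the others gives

$$\sup\|Y\|^2\prec\varepsilon^2\big(\sup\|Y\|+\varepsilon^2\big).$$

Therefore $\|Y\|\prec\varepsilon^2$. Inserting this in (9) gives the bound on $I_k$. ∎

### 3.2 The spreading law

The rotational energy contributes $O(x_0^2)$ to $\sum n^2H_n/E$. Also $|\bar n|\le Cx_0+\|Y\|\|XY\|/2E$. By the Proposition,

$$m_2=\frac{\|XY\|^2}{2E}\big(1+O_\prec(E)\big)+O(x_0^2). \tag{11}$$

By (10), $\|XY^{\rm out}\|\le\varepsilon^4$, so only $Y^{\rm in}$ matters.

Insert the mode expansion in $g_n=\frac14(\theta_n^2+\theta_{n+1}^2)+O(\varepsilon^4)$. Since the $I_k$ are constant up to $O_\prec(\varepsilon^4)$,

$$g^{\rm in}(t)=\bar g+\sum_\iota c_\iota z_\iota(t)+O_\prec(\varepsilon^4),\qquad \bar g_n=\sum_k\frac{\phi_k(n)^2+\phi_k(n+1)^2}{4\Gamma\omega_k^2}\,I_k(0). \tag{12}$$

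All terms are restricted to $|n|\le x_0$. The vectors $c_\iota$ are bounded. The $z_\iota$ are the $O(L^2)$ products $a_ka_l$, $\bar a_k\bar a_l$, and $a_k\bar a_l$ with $k\ne l$.

The Proposition and (1) give $\dot a_k=-i\omega_ka_k+O_\prec(\varepsilon^3)$. With Lemma 4,

$$\dot z_\iota=i\Omega_\iota z_\iota+\zeta_\iota,\qquad |\zeta_\iota|\prec\varepsilon^4,\qquad |\Omega_\iota|\ge L^{-C_0}.$$

Put $G_0=\sum_n\bar g_n$. Since $\sum I_k(0)=E+O(E^2)$, we have $cE\le G_0\le CE$.

The linear solution in the box is negligible at its ends, so it agrees with $\Theta$ up to a negligible error for $t\le E^{-1/2}$. Averaging its square over this interval gives

$$G=G_0+O_\prec(\varepsilon^3).$$

Now subtract the local oscillation and the predicted sound wave. By (2),

$$\begin{aligned}Z&:=Y^{\rm in}(T)-\big(g^{\rm in}(T)-\bar g\big)-G_0e^{T\mathcal A}e_0\\&\phantom{:}=e^{T\mathcal A}(\bar g-G_0e_0)+\int_0^T\mathcal Ae^{(T-t)\mathcal A}\big(g^{\rm in}(t)-\bar g\big)\,dt .\end{aligned}$$

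The first line shows that $\|Z\|\prec\varepsilon^2$. Fix $C_*$ so that $\nu_*\le L^{-C_0}/2$. We estimate $\Pi_\nu Z$ from the second line, using $\|\mathcal A\Pi_\nu\|\le\nu$.

*Static term.* The vector $\bar g-G_0e_0$ has zero sum, so it is the discrete gradient of a sequence supported in $|n|\le x_0+1$. It therefore equals $\mathcal Au$ with $\|u\|\prec\varepsilon^2$. Its contribution is $O_\prec(\nu\varepsilon^2)$.

*Remainder in (12).* By (5), its contribution is $O_\prec(\nu^2T\varepsilon^4)$.

*Oscillating terms.* On the range of $\Pi_\nu$ we have $\|(i\Omega_\iota-\mathcal A)^{-1}\|\prec1$, and

$$\int_0^Te^{(T-t)\mathcal A}z_\iota\,dt=(i\Omega_\iota-\mathcal A)^{-1}\Big(z_\iota(T)-e^{T\mathcal A}z_\iota(0)-\int_0^Te^{(T-t)\mathcal A}\zeta_\iota\,dt\Big).$$

Apply this operator to $\mathcal A\Pi_\nu c_\iota$. The boundary terms contribute $O_\prec(\nu\varepsilon^2)$. By (5), the integral contributes $O_\prec(\nu^2T\varepsilon^4)$.

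Altogether $\|\Pi_\nu Z\|\prec\nu\varepsilon^2+\nu^2T\varepsilon^4$. By (6), $\|XZ\|\prec E\sqrt T+E^2T$.

The local term $g^{\rm in}-\bar g$ has weighted norm $O_\prec(E)$. Replacing $G_0$ by $G$ costs $O_\prec(\varepsilon^3T^{3/4})$, which is the geometric mean of the two errors just found. Hence, for $1\le T\le T_*$,

$$\Big|\,\|XY(T)\|-G\sqrt{\mu(T)}\,\Big|\prec E\sqrt T+E^2T . \tag{13}$$

Part (a) follows from the Proposition, (11), (13) and Lemma 3(iii), on taking $\delta$ small.

In the window of part (b), Lemma 3(iii) gives $ET^{3/4}\prec G\sqrt{\mu(T)}$. By (11) and (13), the relative error in the stated formula is

$$O_\prec\Big(T^{-1/4}+ET^{1/4}+E+\frac1{ET^{3/2}}\Big)=O_\prec(E^{\alpha/4}).$$

Choosing $\delta$ small proves (b).

### 3.3 Longer times

Beyond $T=E^{-4}$, the error in (13) exceeds the main term. We use instead the positivity of $g$, which prevents the emitted sound from being canceled.

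Let $T$ be as in (c), and put

$$\tau=T/L,\qquad z_0=\frac1{L^2\sqrt\tau},\qquad m=x_0+1 .$$

Hold $g^{\rm in}$ constant after time $T_*$. Then $\|Y^{\rm in}\|\le C\varepsilon$ for all times. Let $\hat\sigma_n(z)$ be the Laplace transform of the stress of $Y^{\rm in}$. By (1),

$$\hat\sigma_n(z)=z\sum_{m'}R_{nm'}(z)\,\hat g^{\rm in}_{m'}(z).$$

Lemma 2, with $1/z_0$ in place of $\tau$, gives $R_{mm'}(z_0)\ge1/3$ for $|m'|\le x_0$. Since $g\ge0$, (12) and an integration by parts give

$$\hat\sigma_m(z_0)\ge\frac{z_0}3\int_0^\infty e^{-z_0t}\sum_ng_n^{\rm in}\,dt=\frac{G_0}3+O_\prec(z_0\varepsilon^2+\varepsilon^4)\ge cE .$$

Apply Cauchy's formula to $h(z)=\hat\sigma_m(z)(1+z/z_0)^{-p}$ in the half-plane $\operatorname{Re}z\ge1/\tau$. Since $z_0\ge2/\tau$, Cauchy–Schwarz gives

$$|h(z_0)|^2\le\frac C{z_0}\int|h(1/\tau+i\xi)|^2\,d\xi .$$

By Plancherel, the range $|\xi|>Lz_0$ contributes at most $CL^{-2p}\tau E$ to the integral. For a sufficiently large fixed $p$ this is $o(z_0E^2)$. Hence

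$$\int_{|\xi|\le Lz_0}|\hat\sigma_m(1/\tau+i\xi)|^2\,d\xi\ge cz_0E^2 .$$

To the right of the source, the solutions that satisfy the end condition form a one-dimensional space. So $\hat\sigma_n=\hat\sigma_mR_{nm}/R_{mm}$ for $n\ge m$. By Lemma 2, $|\hat\sigma_n|\ge c|\hat\sigma_m|$ on this range of $\xi$, for $\tau/2\le n\le\tau$. Summing with weight $n^2$ and using Plancherel again,

$$\int_0^\infty e^{-2t/\tau}\|XY^{\rm in}(t)\|^2\,dt\ge c\tau^3z_0E^2 .$$

Times $t>T=L\tau$ contribute negligibly. Therefore

$$\max_{t\le T}\|XY^{\rm in}(t)\|^2\ge c\tau^2z_0E^2=cL^{-7/2}E^2T^{3/2}.$$

With (10), (11) and $\delta$ small, this proves (c) and completes the proof of the Theorem. ∎

## 4 Summary and conclusions

We have obtained a quantitative law for the weakly nonlinear spreading observed in Ref. [6]. The rotational mode energies stay frozen up to $E^{2-o(1)}$, and the rotations stay confined, for times up to any power of $1/E$. The rotating crosses shorten the lattice by the amount $G$. To leading order, the distant lattice responds as a harmonic chain in which one bond has been stretched by $G$.

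The second moment remains $E^{-o(1)}$ or smaller up to the crossover time $E^{-2/3}$, and then grows as $ET^{3/2}$ up to subpolynomial factors. The slope of $\log m_2$ against $\log T$, between two distinct powers of $1/E$ in the window of part (b), tends to $\beta=3/2$. Angular deflections and angular velocities give the same exponent and differ only through $G$. This contrasts with translational excitations, where displacements and velocities give different exponents. Only a fraction $E^{1-o(1)}$ of the energy leaves the core, which explains why $m_2$ can grow while the participation number stays small.

The result has limits. The threshold $E_0$ depends on the realization and is not estimated, and a null set of values of $\Gamma$ is excluded. The sharp law is proved up to times of order $E^{-4}$, with only the bounds (a) and (c) at longer power-law times. We make no claim about the limit $T\to\infty$ at fixed energy, about Lyapunov exponents, or about the near-ballistic growth that Ref. [6] reports at large amplitude.
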